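\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\T{{\mathcal T}}
\newcommand\RR{{\mathcal R}}
\newcommand\KK{{\mathcal K}}
\newcommand\aut{\operatorname{\mathsf{Aut}}}
\newcommand\out{\operatorname{\mathsf{Out}}}
\newcommand\norm{\operatorname{\mathsf{Norm}}}
\newcommand\sym{\operatorname{\mathsf{Sym}}}
\newcommand\homeo{\operatorname{\mathsf{Homeo}}}
\newcommand\id{{\mathrm{id}}}
\newcommand\0{{\mathtt 0}}
\newcommand\1{{\mathtt 1}}

\begin{document}
\title{The Groups of Finite Automata are Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  The finite-state isometries of a regular rooted tree form a countable
  group $R$, in which lie all the automaton groups acting on that tree.
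  Lavrenyuk showed that $\aut(R)$ is countable, and Bartholdi and Sidki
  that the automorphism tower of $R$ has countable height.

  We prove that this height is $0$: every automorphism of $R$ is inner.
  We prove the same for the rational group $\RR$ of Grigorchuk,
  Nekrashevych and Sushchanskii, which consists of the homeomorphisms of
  the Cantor set computed by finite asynchronous transducers.

  Both results come from a rigidity theorem, which also confines to $R$
  or $\RR$ the automorphism towers of their large subgroups, and which
  identifies the abstract commensurator of $R$ with the
  R\"over--Nekrashevych group of $R$.
\end{abstract}
\maketitle

\section{Introduction}
A group is \emph{complete} if its center is trivial and it has no outer
automorphism. A centerless group $G$ embeds in $\aut(G)$, which is again
centerless, and the number of times this step must be taken before a
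complete group is reached is a basic invariant of $G$.
\begin{defn}
  The \emph{automorphism tower} of a centerless group $G$ is given by
  $\aut^0(G)=G$ and $\aut^{\alpha+1}(G)=\aut(\aut^\alpha(G))$, with
  unions at limit ordinals. Its \emph{height} $\tau(G)$ is the first
  ordinal at which it stops growing. For $G\le N$, the \emph{normalizer
  tower} $\norm_N^\alpha(G)$ is defined in the same way, by taking
  normalizers in $N$.
\end{defn}

This paper concerns the two groups made of all invertible finite
automata, synchronous and asynchronous. Let $X$ be an alphabet with
$d\ge2$ letters, let $\T=X^*$ be the rooted tree of words, and let $W$ be
its isometry group. An isometry is \emph{finite-state} if it is computed
by a finite automaton that writes one letter for each letter it reads.
Such isometries form a countable group $R<W$. For suitable $d$ it
contains the Grigorchuk group, the Gupta--Sidki groups, and any other
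given automaton group.

L.~Bartholdi and S.~Sidki~\cite{bs} proved that $\tau(R)$ is countable.
Our first goal is to determine the tower of $R$.
\begin{thm}\label{thm:R}
  For every $d\ge2$, the group $R$ of finite-state isometries is
  complete.
\end{thm}

Allow now the automaton to write a word of any length for each letter it
reads. The homeomorphisms of the Cantor set $C=X^\omega$ computed in this
way form the \emph{rational group} $\RR$ of~\cite{gns}. It is countable
and simple~\cite{bhm}, and it contains $R$ and Thompson's groups. Our
second goal is:
\begin{thm}\label{thm:RR}
  The rational group $\RR$ is complete.
\end{thm}

Both theorems say that a change of coordinates which preserves the class
of finite automata is itself carried out by a finite automaton. It is
enough to test this on smaller groups. For a transitive group
$A\le\sym(X)$, let $W_A$ consist of the isometries whose permutation at
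every vertex lies in $A$, and set $R_A=R\cap W_A$. Let $M$ be the group
of elements of $\RR$ that preserve the uniform Bernoulli measure on $C$.
\begin{thm}\label{thm:main}
  Assume either that
  \begin{enumerate}
  \item $G=R_A$ for a transitive group $A$, and $\phi\in W$; or that
  \item $G=M$, and $\phi$ is a homeomorphism of $C$.
  \end{enumerate}
  If $\phi^{-1}G\phi$ and $\phi G\phi^{-1}$ are contained in $\RR$, then
  $\phi\in\RR$. In the first case, $\phi$ is therefore finite-state.
\end{thm}

Theorems~\ref{thm:R} and~\ref{thm:RR} are the cases $H=R$ and $H=\RR$ of
the following consequence.
\begin{cor}\label{cor:towers}
  Let $\alpha$ be any ordinal.
  \begin{enumerate}
  \item If $A$ is primitive and $R_A\le H\le R$, then
    $\aut^\alpha(H)=\norm^\alpha_R(H)$.
  \item If $M\le H\le\RR$, then $\aut^\alpha(H)=\norm^\alpha_\RR(H)$.
  \end{enumerate}
\end{cor}

As further applications we compute $\out(R_A)$ for primitive $A$, in
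Corollary~\ref{cor:out}, and all isomorphisms between finite-index
subgroups of $R$, in Theorem~\ref{thm:comm}.

To prove Theorem~\ref{thm:main} we regard $\phi$ as an automaton that may
have infinitely many states. If $g\in G$ fixes a vertex $v$, then the
finiteness of $\phi^{-1}g\phi$ restricts the state of $\phi$ at $v$. This
handles all words that avoid a given factor. It cannot do more, because
there is a factor that never occurs in a word which $g$ fixes and below
which $g$ acts non-trivially.

The other words are reached by an arithmetic argument. We show that, when
$\phi$ reads a long run of zeros, it enters a cycle whose length has only
small prime factors. We then conjugate by $\phi$ an automaton that counts
zeros modulo a large prime. Lengthening the run changes the state of the
counter and not that of $\phi$, and this supplies the relations which
fixed vertices could not. It follows that every state of $\phi$ can be
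driven into one finite set. A combinatorial induction then shows that
$\phi$ has finitely many states.

\section{Automorphisms of groups of automata}\label{sec:history}
The automorphism tower of a centerless group always terminates, by a
theorem of S.~Thomas~\cite{thomas}. For a countable group this may take
uncountably many steps, as Y.~Halevi and I.~Kaplan recently
showed~\cite{hk}.

For groups acting on rooted trees, Y.~Lavreniuk and
V.~Nekrashevych~\cite{ln} gave general conditions under which all
automorphisms are induced by isometries. They imply that $W$ is complete
and that $\aut(R)=\norm_W(R)$. The normalizer of a countable subgroup of
$W$ can be large, however: A.~Brunner and S.~Sidki~\cite{brs} found a
copy of $W$ in that of the finitary group. The outer automorphism groups
of the Grigorchuk group and of the Gupta--Sidki $3$-group are infinite;
see~\cite{bs}, where the towers of these groups are studied.

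The results closest to Theorem~\ref{thm:R} are that of
Lavrenyuk~\cite{lav}, who obtained the general form of the elements of
$\norm_W(R)$ and proved this group countable, and the bound on $\tau(R)$
from~\cite{bs} quoted above. A related question, whether finite-state
isometries conjugate in $W$ are conjugate in $R$, is answered positively
in~\cite{bbsz} under contraction and finiteness assumptions. No
assumption of that kind is available here.

The result closest to Theorem~\ref{thm:RR} is due to
F.~Olukoya~\cite{olukoya}, who proved $\tau(\RR)\le1$. To our knowledge
it was not known whether $R$ or $\RR$ has an outer automorphism.

We use three ideas from earlier work. The plan of realizing an
automorphism by a homeomorphism, and then showing that this homeomorphism
has finitely many states, is that of C.~Bleak, P.~Cameron, Y.~Maissel,
A.~Navas and F.~Olukoya~\cite{bcmno} for the Higman--Thompson groups. The
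fact that composing small transducers creates no large prime in the
length of a cycle was used by J.~Belk, J.~Hyde and F.~Matucci~\cite{bhm}
to show that $\RR$ is not finitely generated; Lemma~\ref{lem:prime} below
is a form of it. Finally, the induction on the number of colors in
Section~\ref{sec:criterion} is of the kind found in work of
T.~Brown~\cite{brown} and I.~Simon~\cite{simon} on semigroups.

\subsection{Structure of the paper}
Section~\ref{sec:trees} sets up the calculus of states, and deduces
Corollary~\ref{cor:towers} from Theorem~\ref{thm:main}. The finiteness
criterion is proved in Section~\ref{sec:criterion}, and the argument with
primes occupies Section~\ref{sec:prime}. These two sections apply to both
cases of Theorem~\ref{thm:main}.

In Section~\ref{sec:sync} we finish the proof for isometries, and give
its applications. Section~\ref{sec:async} treats the rational group,
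where one must also control the delay between input and output.

\subsection{Notation}
Maps act on the right, so $fg$ means $f$ followed by $g$, and
$g^\phi=\phi^{-1}g\phi$. Two letters of $X$ are called $\0$ and $\1$, and
we set $Y=X\setminus\{\0\}$ and $Z=Y^\omega$. The empty word is
$\emptyset$, and $Y^+=Y^*\setminus\{\emptyset\}$. A \emph{cone} is a set
$vC$ with $v\in X^*$, and $\pi_v\colon C\to C$ is the map
$\xi\mapsto v\xi$. We let $\sym(X)$ act on $C$ by changing the first
letter only.

\section{Groups acting on trees and on their boundaries}\label{sec:trees}
By an \emph{embedding} we mean a continuous, open, injective map
$f\colon C\to C$. For $v\in X^*$, let $\theta_f(v)$ be the longest common
prefix of the sequences in $(vC)^f$. The \emph{state} of $f$ at $v$ is
the embedding $f@v$ defined by
\[(v\xi)^f=\theta_f(v)\,\xi^{f@v}.\]
We write $[f]$ for $f@\emptyset$, and call $f$ \emph{reduced} if $[f]=f$.
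All states are reduced, and so are all homeomorphisms. If $f$ is an
isometry, then $\theta_f(v)=v^f$, and $f@v$ is the usual state of $f$,
again an isometry. The following rules are immediate from the definition
and, for the third, from uniform continuity.
\begin{lem}\label{lem:rules}
  Let $f,g$ be embeddings and $u,v$ words.
  \begin{enumerate}
  \item $(f@u)@v=f@uv$ and $\theta_f(uv)=\theta_f(u)\theta_{f@u}(v)$.
  \item $(fg)@v=[(f@v)(g@\theta_f(v))]$.
  \item $|\theta_f(v)|\to\infty$ as $|v|\to\infty$.
  \item If $g$ is a homeomorphism, then $[gf]=g[f]$.
  \end{enumerate}
\end{lem}

An embedding is \emph{rational} if it has finitely many states. It is
shown in~\cite{gns} that a homeomorphism is rational exactly when it is
computed by a finite asynchronous transducer, and that the rational
homeomorphisms form a group. This is $\RR$, and $R=W\cap\RR$.

A set $P$ of words is a \emph{prefix code} if no element of $P$ is a
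proper prefix of another. It is \emph{regular} if it has finitely many
quotients $w^{-1}P=\{u:wu\in P\}$. Given a prefix code $P$ and a
homeomorphism $g$, let $P*g$ be the homeomorphism that sends $u\xi$ to
$u\xi^g$ for all $u\in P$, and fixes all other points. We write $u*g$ for
$\{u\}*g$. If $w$ has no prefix in $P$, then $P*g$ preserves $wC$ and
\begin{equation}\label{eq:star}
  (P*g)@w=(w^{-1}P)*g.
\end{equation}
The other states of $P*g$ are states of $g$. Hence $P*g$ is rational
whenever $P$ is regular and $g$ is rational.

We shall sometimes replace $X$ by $X^m$, identifying $(X^m)^\omega$ with
$C$. The states of an embedding with respect to the two alphabets, at a
word of length divisible by $m$, differ only by a prefix of length less
than $m$. So this changes neither the rational embeddings nor the group
$M$. Isometries remain isometries, and $R_A$ becomes $R_{A_m}$, where
$A_m$ is the $m$-fold iterated wreath product of $A$, a transitive group
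on $X^m$.

Call a pair $(G,\phi)$ \emph{admissible} if it satisfies all the
hypotheses of Theorem~\ref{thm:main}. An admissible pair remains so over
$X^m$, and when $\phi$ is replaced by $\phi^{-1}$. Note also that, for
any two words $u,u'$ of the same length, $G$ contains an element sending
$u\xi$ to $u'\xi$ for all $\xi$: one corrects the letters one at a time,
by elements $w*a$ with $a\in A$. Here and below we take $A=\sym(X)$ when
$G=M$, so that $R_A\le G$ in both cases.

\subsection{Test elements}\label{subs:test}
For $a\in A$ set $b_a=\{\1^n\0:n\ge0\}*a$, and consider the finite set
\[K=A\cup\{b_a:a\in A\}\subset R_A.\]
\begin{lem}\label{lem:K}
  All orbits of $\langle K\rangle$ on $C$ are dense, and the centralizer
  of $K$ in $\homeo(C)$ is trivial.
\end{lem}
\begin{proof}
  The element $b_a$ fixes the first level, with $b_a@\0=a$ and
  $b_a@\1=b_a$. Conjugating by $A$, we see that the stabilizer of $\0$ in
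  $\langle K\rangle$ induces on $\0C$ a group containing $K$. By
  induction $\langle K\rangle$ is transitive on every level, so its
  orbits are dense.

  For $a\ne\id$, the point $\1^\omega$ is the only fixed point of $b_a$
  that is not interior to the set of fixed points. A homeomorphism
  centralizing $K$ therefore fixes $\1^\omega$, and hence every point of
  its dense orbit.
\end{proof}

Assume now $d\ge3$. For $y\in Y$ and $k\in K$ set
\[g_{y,k}=(Y^*y\0)*k\in R_A.\]
These isometries fix $Z$ pointwise. Choose $a_0\ne\id$ in $A$, and write
$g_y=g_{y,a_0}$. Since $|Y|\ge2$, we have
\begin{equation}\label{eq:Z}
  \xi\in Z\iff\text{no $g_y$, with $y\in Y$, is the identity near }\xi.
\end{equation}

\subsection{Automorphisms and homeomorphisms}
A group $H\le\homeo(C)$ is \emph{locally dense} if, for every open set
$U$ and every $\xi\in U$, the orbit of $\xi$ under the elements of $H$
supported in $U$ is dense in some neighborhood of $\xi$. Every group
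containing some $R_A$ is locally dense.
\begin{thm}[M.~Rubin, \cite{rubin}, Corollary~3.5; see also~\cite{bem}]
  \label{thm:rubin}
  Every isomorphism between two locally dense subgroups of $\homeo(C)$ is
  induced by conjugation by a homeomorphism of $C$.
\end{thm}

The next lemma is a special case of the rigidity found in~\cite{ln}.
\begin{lem}\label{lem:levels}
  Let $A$ be primitive, and $R_A\le H\le W$. Then the only $H$-invariant
  partitions of $C$ into clopen sets are the partitions
  $\{vC:v\in X^n\}$, and every homeomorphism normalizing $H$ is an
  isometry.
\end{lem}
\begin{proof}
  Let $U$ be a part, and $w$ the longest common prefix of its elements.
  The set $X'$ of letters $x$ such that $U$ meets $wxC$ has at least two
  elements. For $x\in X'$ the group $wx*R_A$ fixes a point of $U$, so
  preserves $U$; as its orbits in $wxC$ are dense, $wxC\subseteq U$. The
  action of $w*A$ now shows that $X'$ is a block of $A$, so $X'=X$ and
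  $U=wC$. This gives the first claim. The partitions in question have
  different numbers of parts, so a homeomorphism normalizing $H$
  preserves each of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:towers}, assuming
  Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:rubin} and Lemma~\ref{lem:K}, the group $H$ is
  centerless and $\aut(H)$ is its normalizer in $\homeo(C)$. In the first
  case this normalizer lies in $W$, by Lemma~\ref{lem:levels}. By
  Theorem~\ref{thm:main} it lies in $R$, respectively in $\RR$. It thus
  satisfies the same hypothesis as $H$, and we conclude by transfinite
  induction.
\end{proof}

\section{A finiteness criterion}\label{sec:criterion}
\begin{defn}
  A set $L$ of words is \emph{thin} if some word is a factor of no
  element of $L$. A homeomorphism $\phi$ is \emph{thinly rational} if
  $\{\phi@v:v\in L\}$ is finite for every thin set $L$.
\end{defn}

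\begin{thm}\label{thm:criterion}
  Let $\phi$ be a homeomorphism of $C$, and assume that
  \begin{enumerate}
  \item[(a)] $\phi^{-1}$ is thinly rational;
  \item[(b)] $\pi_x^\phi$ is rational for every $x\in X$;
  \item[(c)] there is a finite set $Q$ with the following property: for
    every finite set $F$ of words there is a word $w$ such that
    $\phi@vw\in Q$ for all $v\in F$.
  \end{enumerate}
  Then $\phi$ is rational.
\end{thm}

We keep these hypotheses until the end of the section, and write $\theta$
for $\theta_\phi$. By (b), the embedding $\pi_u^\phi$ is rational for
every word $u$. Its states depend only on $\phi@u$, because
$[\pi_u^\phi]=\phi^{-1}(\phi@u)$. Taking states at $v$ in the identity
$\pi_u\phi=\phi\,\pi_u^\phi$ gives
\begin{equation}\label{eq:row}
  \phi@uv=\big[(\phi@v)\,(\pi_u^\phi@\theta(v))\big].
\end{equation}
This formula holds for every homeomorphism $\phi$.

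\begin{lem}\label{lem:output}
  If $L$ is thin, then $\{\phi@v:\theta(v)\in L\}$ is finite.
\end{lem}
\begin{proof}
  Let $w=\theta(v)\in L$. By (a), the state $r=\phi^{-1}@w$ belongs to a
  finite set. Applying $\phi^{-1}$ to $(v\xi)^\phi=w\,\xi^{\phi@v}$, we
  get $v=\theta_{\phi^{-1}}(w)v_0$ for some word $v_0$, and
  \[\xi^{(\phi@v)r}=v_0\xi\quad\text{for all }\xi\in C.\]
  So $r$ and $v_0$ determine $\phi@v$. As $\phi@v$ is reduced, $v_0C$
  meets two of the disjoint compact sets $(xC)^r$, with $x\in X$. This
  bounds $|v_0|$ in terms of $r$.
\end{proof}

The next lemma says that two runs of $\phi$ which can still merge, but
have not yet done so, are under control.
\begin{lem}\label{lem:merge}
  For every state $q$ of $\phi$ there is a finite set $E(q)$ with the
  following property. If $u,v,w$ are words with
  \[\phi@u=q,\qquad\phi@uv\ne\phi@v,\qquad\phi@uvw=\phi@vw,\]
  then $\phi@uv\in E(q)$.
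\end{lem}
\begin{proof}
  Let $S$ be the finite set of states of $\pi_u^\phi$; it depends only on
  $q$. Call $s\in S$ \emph{transient} if $s\ne\id$ and $\id$ is a state
  of $s$. The states of a non-transient element are non-transient, and
  every element of $S$ has a non-transient state. Treating the elements
  of $S$ one after the other, we find a word $z$ such that $s@z$ is
  non-transient for all $s\in S$.

  We claim that $s=\pi_u^\phi@\theta(v)$ is transient. We have $s\ne\id$
  by~\eqref{eq:row}. Moreover $s'=\pi_u^\phi@\theta(vw)$ is a state of
  $s$, and $r=\phi@vw$ satisfies $[rs']=r$, again by~\eqref{eq:row}. Thus
  $s'$ acts on the open set $C^r$ by adding a fixed prefix, and has $\id$
  as a state.

  It follows that $z$ is not a factor of $\theta(v)$. By
  Lemma~\ref{lem:output}, the state $\phi@v$ lies in a finite set
  depending only on $q$. So does $\phi@uv=[(\phi@v)s]$.
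\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
  Given words $v=x_1\dots x_\ell$ and $w$, assign to the position
  $i\in\{1,\dots,\ell\}$ the \emph{color} $\phi@x_i\dots x_\ell w$. Let
  $Q_n$ be the set of states $\phi@v$, for those $v$ whose positions
  receive at most $n$ colors for some choice of $w$. Applying (c) to the
  set of suffixes of $v$, we see that all states of $\phi$ lie in
  $Q_{|Q|}$. We show by induction that each $Q_n$ is finite, starting
  from $Q_0=\{[\phi]\}$.

  Let $v\ne\emptyset$ and $w$ give at most $n$ colors. Write
  $v=u_1\dots u_r$, where the $u_j$ begin exactly at the positions having
  the same color as the first one. Write $u_j=xu'$ with $x\in X$. The
  word $u'$, followed by $u_{j+1}\dots u_rw$, receives at most $n-1$
  colors, so $\phi@u'\in Q_{n-1}$. By~\eqref{eq:row}, each $\phi@u_j$
  therefore lies in the finite set
  \[Q'=\{[qs]:q\in Q_{n-1},\ s\text{ a state of some }\pi_x^\phi
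    \text{ with }x\in X\}.\]
  If $\phi@v=\phi@u_r$, then $\phi@v\in Q'$. Otherwise, let $j<r$ be
  least such that $\phi@u_j\dots u_r\ne\phi@u_{j+1}\dots u_r$. Then
  $\phi@v=\phi@u_j\dots u_r$. Since $u_j$ and $u_{j+1}$ begin at
  positions of the same color, Lemma~\ref{lem:merge} applies to the words
  $u_j$, $u_{j+1}\dots u_r$ and $w$. It gives
  $\phi@v\in\bigcup_{q\in Q'}E(q)$, a finite set.
\end{proof}

\section{Counting modulo a prime}\label{sec:prime}
Throughout this section $(G,\phi)$ is an admissible pair and $\phi$ is
thinly rational. We first obtain condition (b), over a larger alphabet,
and then the relations from which condition (c) will follow.

\begin{lem}\label{lem:shift}
  There is $m\ge2$ such that $\pi_x^\phi$ is rational for all $x\in X^m$.
\end{lem}
\begin{proof}
  The words $\0^n$ form a thin set, so $\phi@\0^n=\phi@\0^{n+m}$ for some
  $n$ and some $m\ge2$. On the clopen set $(\0^nC)^\phi$, the map
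  $\pi_{\0^m}^\phi$ then replaces the prefix $\theta_\phi(\0^n)$ by
  $\theta_\phi(\0^{n+m})$, and changes nothing else.

  Let $x\in X^m$ and $u\in X^n$. Choose $f,f'\in G$ with
  $(u\xi)^f=\0^n\xi$ and $(\0^{n+m}\xi)^{f'}=xu\xi$ for all $\xi$. Then
  $\pi_x^\phi$ agrees with $f^\phi\,\pi_{\0^m}^\phi\,(f')^\phi$ on
  $(uC)^\phi$. Its state at any word $w$ with $wC\subseteq(uC)^\phi$ is
  therefore of the form $[ss']$, for states $s$ of $f^\phi$ and $s'$ of
  $(f')^\phi$. There are finitely many of these, and all but finitely
  many cones are contained in one of the sets $(uC)^\phi$.
\end{proof}

\begin{lem}\label{lem:prime}
  Assume that $\pi_x^\phi$ is rational for all $x\in X$. Then there is a
  prime $p$ such that, for every word $v$, the sequence
  $(\phi@v\0^n)_{n\ge0}$ is eventually periodic, with a period prime to
  $p$.
\end{lem}
\begin{proof}
  Each term of such a sequence determines the next one. The sequence
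  $(\phi@\0^n)$ takes finitely many values, so is eventually periodic.
  Let $p$ be a prime larger than its period, and than the number of
  states of each $\pi_x^\phi$.

  We argue by induction on $|v|$. Suppose $\phi@v\0^n=\phi@v\0^{n+m}$
  with $p\nmid m$, and let $x\in X$. Among the states
  \[\pi_x^\phi@\theta_\phi(v\0^{n+im}),\qquad 0\le i<p,\]
  two coincide, say for $i<j$. By~\eqref{eq:row} we have
  $\phi@xv\0^{n+im}=\phi@xv\0^{n+jm}$, and $(j-i)m$ is prime to $p$.
\end{proof}

\subsection{The counter}
We want an automaton that applies a given element $g$ after each run of
zeros whose length is divisible by $p$, and then starts counting again.
For this, $g$ has to finish its work.
\begin{defn}
  An element $g\in\RR$ is a \emph{block permutation} if there is a
  regular prefix code $P$ such that
  \begin{enumerate}
  \item for some permutation $u\mapsto u'$ of $P$, we have
    $(u\xi)^g=u'\xi$ for all $u\in P$ and $\xi\in C$;
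  \item every sequence ending in $\0^\omega$ has a prefix in $P$.
  \end{enumerate}
\end{defn}
Each $k\in K$ is a block permutation: take the code $P_k=X$ for $k\in A$,
and the code $P_k=\{\1^nxx':n\ge0,\ x,x'\in X,\ x\ne\1\}$ for $k=b_a$.
Each $g_{y,k}$ is a block permutation too, with the code $Y^*\0P_k$.

\begin{lem}\label{lem:counter}
  Let $g\in G$ be a block permutation, and $p$ a prime. There are
  $h\in G$ and $D\in\homeo(C)$ with the following property. For every
  word $v$ there are words $v_1,v_2$ such that
  $v\0^\omega=v_1\0^\omega$ and, for all $n\ge0$ and $\xi\in C$,
  \[(v_1\0^n\1\xi)^h=\begin{cases}
      v_2\0^n\1\,\xi^{gD}&\text{if }p\mid n,\\
      v_2\0^n\1\,\xi^{D}&\text{if }p\nmid n.
    \end{cases}\]
\end{lem}
\begin{proof}
  Let $P$ be a code for $g$, and consider the regular prefix codes
  \[B=\{\0^nyu:n\ge0,\ y\in Y,\ u\in P\},\qquad
    J=\{\0^ny:p\mid n,\ y\in Y\}.\]
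  For $j\ge0$ set $h_j=(B^jJ)*g$. If $i<j$, then $h_i$ permutes the cones
  defined by $B^jJ$, changing only their prefixes; so $h_i$ and $h_j$
  commute. Since $h_j$ does not change the first $j$ letters of any
  sequence, the product $h=h_0h_1h_2\cdots$ converges uniformly, as does
  the product of the inverses. Thus $h$ is a homeomorphism. It lies in
  $W_A$ if $g$ does, and it preserves the measure if $g$ does.

  As $h_{j+1}=B*h_j$, we have $h=(B*h)h_0$. Hence for every $b\in B$
  there is $b'\in B$ with $(b\xi)^h=b'\xi^h$, and $h@bw=h@w$ for all $w$.
  If $w$ has no prefix in $B$, then by~\eqref{eq:star}
  \[h@w=\big[\big((w^{-1}B)*h\big)(h_0@w)\big],\]
  which takes finitely many values. So $h$ is rational, and $h\in G$.

  Set $D=P*h$; it commutes with $g$. On the cone $\0^n\1C$, the map
  $h=(B*h)h_0$ acts as $Dg=gD$ if $p\mid n$, and as $D$ otherwise.

  Finally, a sequence that ends in $\0^\omega$ and is not $\0^\omega$
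  has a prefix in $B$, and this prefix contains a non-zero letter.
  Therefore $v\0^\omega=v_1\0^\omega$ for some $v_1\in B^*$. There is
  then $v_2\in B^*$ with $(v_1\xi)^h=v_2\xi^h$ for all $\xi$.
\end{proof}

\subsection{Controlled states}
\begin{defn}
  Let $\KK$ be a set of homeomorphisms, and $S$ a set of embeddings. An
  embedding $e$ is \emph{$(\KK,S)$-controlled} if for every $g\in\KK$
  there are $s,t\in S$ with
  \[[es]=[get].\]
\end{defn}
For isometries, this equation just says $g^e=st^{-1}$.

\begin{prop}\label{prop:control}
  Assume that $\pi_x^\phi$ is rational for all $x\in X$, and let
  $\KK\subset G$ be a finite set of block permutations. There is a finite
  set $S$, consisting of all the states of finitely many elements of
  $G^\phi$, such that for every word $v$ and all sufficiently large $n$
  the state $\phi@v\0^n\1$ is $(\KK,S)$-controlled.
\end{prop}
\begin{proof}
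  Let $p$ be given by Lemma~\ref{lem:prime}. For each $g\in\KK$ take the
  element $h$ of Lemma~\ref{lem:counter}, and let $S$ consist of the
  states of the maps $h^\phi$.

  Fix $g\in\KK$ and a word $v$, and let $D,v_1,v_2$ be as in
  Lemma~\ref{lem:counter}. Since $v\0^\omega=v_1\0^\omega$, it is enough
  to consider $e=\phi@v_1\0^n\1$ for large $n$. Set
  $e'=\phi@v_2\0^n\1$. By Lemma~\ref{lem:prime}, if $n$ is large then
  there is $m$ prime to $p$ such that
  \[\phi@v_1\0^i\1=e,\qquad\phi@v_2\0^i\1=e'\qquad
    \text{for all }i\in\{n,n+m,n+2m,\dots\}.\]
  This progression contains an $i$ divisible by $p$, and an $i$ not
  divisible by $p$. Taking states at $v_1\0^i\1$ in the identity
  $\phi\,h^\phi=h\phi$, for these two values of $i$, we obtain
  $s,t\in S$ with
  \[[es]=gDe',\qquad[et]=De'.\]
  Therefore $[es]=g[et]=[get]$.
\end{proof}

\subsection{Thin sets}\label{subs:thin}
To use the results of this section, we must show that $\phi$ is thinly
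rational in every admissible pair. In either case of
Theorem~\ref{thm:main}, it is enough to prove that
\begin{equation}\label{eq:thin}
  \{\phi@v:v\in Y^+\}\text{ is finite}
\end{equation}
for all admissible pairs over alphabets with at least three letters.
Indeed, let $z$ be a factor of no word in $L$; we may assume
$m=|z|\ge2$. Pass to the alphabet $X^m$, and give the name $\0$ to its
letter $z$. Every word of $L$ is then a word of $Y^*$ followed by fewer
than $m$ letters of the original alphabet.

\section{The group of finite-state isometries}\label{sec:sync}
We now treat the case $G=R_A$ and $\phi\in W$.
\begin{lem}\label{lem:syncthin}
  If $(R_A,\phi)$ is admissible, then $\phi$ is thinly rational.
\end{lem}
\begin{proof}
  We assume $d\ge3$ and prove~\eqref{eq:thin}. Let $g$ range over the
  elements $g_{y,k}$. For $v\in Y^+$, the element $g$ fixes $v$, so
  \[(g@v)^{\phi@v}=g^\phi@v^\phi,\]
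  and the right-hand side takes finitely many values. Moreover $g@v$
  depends only on the last letter of $v$. It therefore suffices to show
  that an isometry $\gamma$ commuting with all the $g@v$, for one
  $v\in Y^+$, is trivial.

  The description~\eqref{eq:Z} of $Z$ holds also with $g_y@v$ in place of
  $g_y$. So $\gamma$ preserves $Z$, hence $Y^*$, and it maps $u\0$ to
  $u^\gamma\0$ for all $u\in Y^*$. For $u\in Y^+$, the element $g_y@v$
  acts non-trivially on $u\0C$ exactly when $u$ ends in $y$. Thus
  $\gamma$ preserves the last letter of every $u\in Y^+$, and so fixes
  $Y^*$ pointwise. For each $u\in Y^*$ the state $\gamma@u\0$ now
  centralizes $K$, and is trivial by Lemma~\ref{lem:K}. Hence
  $\gamma=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first case]
  By Lemmas~\ref{lem:syncthin} and~\ref{lem:shift}, we may replace $X$ by
  a power so that condition (b) of Theorem~\ref{thm:criterion} holds.
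  Over the new alphabet $\phi$ and $\phi^{-1}$ are thinly rational, again
  by Lemma~\ref{lem:syncthin}; so (a) holds.

  Apply Proposition~\ref{prop:control} with $\KK=K$. The resulting set
  $S$ consists of isometries. Let $Q$ be the set of $(K,S)$-controlled
  isometries. For $e\in Q$ and $k\in K$ we have $k^e\in SS^{-1}$, and the
  conjugates $k^e$ determine $e$ by Lemma~\ref{lem:K}. So $Q$ is finite,
  and (c) holds with $w=\0^n\1$ for $n$ large. Hence $\phi$ is rational.
\end{proof}

This proves the first part of Corollary~\ref{cor:towers}, and with it
Theorem~\ref{thm:R}.

\subsection{Prescribed local action}
\begin{cor}\label{cor:out}
  Let $A\le\sym(X)$ be primitive, with normalizer $N$ in $\sym(X)$. Then
  $\out(R_A)$ is isomorphic to the group of eventually periodic sequences
  in $N/A$. In particular, $R_A$ is complete if and only if $N=A$.
\end{cor}
\begin{proof}
  We have $\aut(R_A)=\norm_R(R_A)$ by Corollary~\ref{cor:towers}. Let
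  $\phi$ lie in this group, and let $u,u'\in X^n$. Conjugating $u*A$ by
  $\phi$ shows that the permutation of $\phi$ at $u$ lies in $N$.
  Conjugating an element of $R_A$ that sends $u\xi$ to $u'\xi$ shows that
  $(\phi@u)^{-1}(\phi@u')\in R_A$. The permutations of $\phi$ on level
  $n$ therefore lie in a single coset $c_n\in N/A$.

  The map $\phi\mapsto(c_n)_{n\ge0}$ is a homomorphism with kernel $R_A$.
  The sequence $(c_n)$ is eventually periodic, since $(\phi@\0^n)$ is.
  Conversely, lift an eventually periodic sequence in $N/A$ to an
  eventually periodic sequence in $N$. The isometry that applies its
  terms to the successive letters is finite-state and normalizes $W_A$,
  hence $R_A$.
\end{proof}

For example, if $d$ is prime and $A$ is cyclic of order $d$, then $R_A$
is the finite-state part of a pro-$d$-Sylow subgroup of $W$, and
$N/A\cong\mathbb F_d^\times$.

\subsection{The commensurator}
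The \emph{abstract commensurator} of a group consists of the isomorphisms
between its finite-index subgroups, two of them being identified when
they agree on a subgroup of finite index. C.~R\"over~\cite{rover} studied
it for weakly branch groups. The \emph{R\"over--Nekrashevych group}
$V_d(R)$ consists of the homeomorphisms of $C$ whose states at all
sufficiently long words lie in $R$.
\begin{thm}\label{thm:comm}
  The abstract commensurator of $R$ is isomorphic to $V_d(R)$.
\end{thm}
\begin{proof}
  A finite-index subgroup $H$ of $R$ is locally dense, because the
  closure of $H\cap(v*R)$ is open in $v*W$ for every $v$. In particular
  its centralizer in $\homeo(C)$ is trivial. An element of $V_d(R)$
  conjugates $\prod_iv_i*R$ to $\prod_iw_i*R$, for two finite partitions
  $\{v_iC\}$ and $\{w_iC\}$ of $C$, and these subgroups have finite index
  in $R$. So $V_d(R)$ embeds in the commensurator.

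  Conversely, by Theorem~\ref{thm:rubin}, an isomorphism $H_1\to H_2$
  between finite-index subgroups is induced by a homeomorphism $\phi$. It
  conjugates the closure of $H_1$ to that of $H_2$, and both closures are
  open in $W$. Hence, if $v$ is long enough, $\phi$ conjugates $v*W$ onto
  the group $W_U$ of all isometries supported in $U=(vC)^\phi$.

  Let $w$ be the longest common prefix of $U$. The group $W_U$ is
  transitive on $U$, and an isometry that takes a point of $wxC$ out of
  $wxC$ moves every point of that cone. So $U$ is a union of $j$ cones
  $wxC$, with $2\le j\le d$. They form a $W_U$-invariant partition, so
  $j$ is a power of $d$ by Lemma~\ref{lem:levels}. Therefore $U=wC$, and
  $\psi=\phi@v$ is a homeomorphism normalizing $W$, hence an isometry.

  There is a finite-index normal subgroup $H$ of $R$ which both $\psi$
  and $\psi^{-1}$ conjugate into $R$. Take $n$ with $d^n>[R:H]$, and let
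  $g\in R$. By the pigeonhole principle, $(u*g)(u'*g)^{-1}\in H$ for some
  $u\ne u'$ in $X^n$. Conjugating by an isometry with trivial states on
  level $n$, we may prescribe $u$. The conjugate of this element by
  $\psi$ has the state $g^{\psi@u}$ at $u^\psi$. Thus $R^{\psi@u}\le R$
  for all $u\in X^n$. The same argument applies to $\psi^{-1}$, whose
  states are the $(\psi@u)^{-1}$. By Theorem~\ref{thm:main} all $\psi@u$
  lie in $R$. So $\psi\in R$, and $\phi\in V_d(R)$.
\end{proof}

\section{The rational group}\label{sec:async}
We turn to the case $G=M$. A state of $\phi$ need no longer be
surjective, and the equation $[es]=[get]$ holds only up to prefixes of
unknown length. We recover these prefixes from the fact that the test
elements fix the uncountable set $Z$.

Assume $d\ge3$. We need one more test element, to replace the tree
structure. Let $\rho$ be the involution that exchanges
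\[u\0y\xi\ \longleftrightarrow\ uy\0\0\xi\qquad
  (u\in Y^*,\ y\in Y,\ \xi\in C),\]
and fixes the remaining points, those of $Z\cup\0\0C$. It is continuous,
because the exchanged cones share the prefix $u$, and it preserves the
measure. For $u\in Y^*$ and $y\in Y$ we have $\rho@uy=\rho@y$, so the
states of $\rho$ are $\rho$, $\rho@\0$, the $\rho@y$, the $\rho@y\0$, and
$\id$. Thus $\rho$ lies in $M$, and it is a block permutation with code
$Y^*\0X$. We set
\[\KK=\{g_{y,k}:y\in Y,\ k\in K\}\cup\{\rho\}.\]

\begin{prop}\label{prop:rigid}
  Let $S$ be a finite set of embeddings, closed under taking states.
  Consider all pairs $(e,v)$ in which $e$ is a $(\KK,S)$-controlled
  embedding, $v\in Y^+$, and $\theta_e(v)C\subseteq C^e$. Then $e@v$
  takes only finitely many values on these pairs.
\end{prop}
\begin{proof}
  Let $(e,v)$ be such a pair, and $w=\theta_e(v)$. Define an embedding
  $f$ by $\zeta^{fe}=w\zeta$. Its image contains $vC$; in fact
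  \begin{equation}\label{eq:chart}
    \xi^{(e@v)f}=v\xi\quad\text{for all }\xi\in C.
  \end{equation}
  For each $g\in\KK$ choose $s,t\in S$ with $[es]=[get]$, and set
  $s_g=s@w$ and $t_g=t@w$. Call the family $(s_g,t_g)_{g\in\KK}$ the
  \emph{type} of $(e,v)$. There are finitely many types. We show that the
  type determines the action of $\KK$ in the chart $f$, and then that it
  leaves finitely many possibilities for $e@v$.

  \smallskip\noindent\emph{Step 1. For each $g\in\KK$ there are words
  $a_g,b_g$ such that, for all $\zeta,\zeta'\in C$,}
  \begin{equation}\label{eq:graph}
    \zeta^{fg}=(\zeta')^f\iff a_g\,\zeta^{s_g}=b_g\,(\zeta')^{t_g}.
  \end{equation}
  Let $a=\theta_{es}(\emptyset)$ and
  $b=\theta_{et}(\emptyset)=\theta_{get}(\emptyset)$. Since
  $wC\subseteq C^e$, we may write $\theta_s(w)=aa_g$ and
  $\theta_t(w)=bb_g$. Then $\zeta^{fes}=aa_g\zeta^{s_g}$, so
  $[es]=[get]$ gives $\zeta^{fget}=ba_g\zeta^{s_g}$. On the other hand
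  $(\zeta')^{fet}=bb_g(\zeta')^{t_g}$. As $et$ is
  injective,~\eqref{eq:graph} follows.

  \smallskip\noindent\emph{Step 2. The type determines the set
  $Z_f=\{\zeta:\zeta^f\in Z\}$.} This set is homeomorphic to a non-empty
  open subset of $Z$, so all its non-empty relatively open subsets are
  uncountable. We claim that $\zeta\notin Z_f$ if and only if
  $s_g@u=t_g@u$ for some prefix $u$ of $\zeta$ and some $g$ of the form
  $g_y$.

  If $\zeta\notin Z_f$, then by~\eqref{eq:Z} some $g=g_y$ is the identity
  near $\zeta^f$. By~\eqref{eq:graph} we have
  $a_g\eta^{s_g}=b_g\eta^{t_g}$ for all $\eta$ in a cone $uC$ containing
  $\zeta$, and so $s_g@u=t_g@u$.

  Conversely, suppose that $s_g@u=t_g@u=r$ with $g=g_y$, and that $uC$
  meets $Z_f$. By~\eqref{eq:graph} there are words $a',b'$ such that $g$
  fixes $(u\eta)^f$ exactly when $a'\eta^r=b'\eta^r$. Since $g$ fixes
  $Z$, this holds for uncountably many $\eta$, hence for one such that
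  $\eta^r$ is not eventually periodic. This forces $a'=b'$. So $g$ is the
  identity on the open set $(uC)^f$, which meets $Z$. This
  contradicts~\eqref{eq:Z}.

  \smallskip\noindent\emph{Step 3. The type determines the
  relations~\eqref{eq:graph}.} Fix $g\in\KK$. By Step~2 we may choose, in
  a way depending only on the type, a point $\zeta\in Z_f$ such that
  $\zeta^{s_g}$ is not eventually periodic. As $g$ fixes $Z$, we have
  $a_g\zeta^{s_g}=b_g\zeta^{t_g}$. One of $a_g,b_g$ is thus a prefix of
  the other, and after cancelling we may assume that one of them is
  empty. The sequences $\zeta^{s_g}$ and $\zeta^{t_g}$ agree up to a
  shift by $|a_g|-|b_g|$, and only one shift can have this property,
  since they are not eventually periodic. This determines the lengths of
  $a_g$ and $b_g$, and then the words themselves.

  \smallskip\noindent\emph{Step 4. Conclusion.} Fix a pair $(e_1,v_1)$,
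  with associated $w_1$ and $f_1$, and let $(e,v)$ be any pair of the
  same type. Consider the continuous injective map
  $\gamma=f^{-1}f_1\colon vC\to C$. By Step~3,
  \begin{equation}\label{eq:commute}
    \xi^{g\gamma}=\xi^{\gamma g}\quad\text{whenever }g\in\KK
    \text{ and }\xi,\xi^g\in vC.
  \end{equation}

  The group generated by the $g_{y,k}$ acts with dense orbits on each
  cone $u\0C$ with $u\in Y^+$, and it fixes all other points. Hence, for
  each $u\in vY^*$, the map $\gamma$ sends $u\0C$ onto $u'\0C$ for some
  $u'\in Y^+$. Applying~\eqref{eq:commute} to the $g_y$ shows that $u$
  and $u'$ have the same last letter. The homeomorphism of $C$ induced by
  $\gamma\colon u\0C\to u'\0C$ then centralizes $K$, so Lemma~\ref{lem:K}
  gives
  \[(u\0\xi)^\gamma=u'\0\xi\quad\text{for all }\xi\in C.\]
  Applying~\eqref{eq:commute} to $\rho$ and to the point $u\0y\xi$, we
  find $(uy)'=u'y$ for all $y\in Y$. It follows that
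  $(v\xi)^\gamma=v'\xi$ for all $\xi\notin Z$, and by continuity for all
  $\xi$.

  Combining this with~\eqref{eq:chart} gives $\xi^{(e@v)f_1}=v'\xi$, that
  is,
  \[(v'\xi)^{e_1}=w_1\,\xi^{e@v}.\]
  Since $e@v$ is reduced, we get $e@v=e_1@v'$ and $\theta_{e_1}(v')=w_1$.
  By Lemma~\ref{lem:rules}(3), only finitely many words $v'$ satisfy the
  last equation.
\end{proof}

\begin{lem}\label{lem:asyncthin}
  If $(M,\phi)$ is admissible, then $\phi$ is thinly rational.
\end{lem}
\begin{proof}
  By Subsection~\ref{subs:thin} we may assume $d\ge3$, and need only
  prove~\eqref{eq:thin}. Let $S$ consist of $\id$ and of the states of
  the $g^\phi$, for $g\in\KK$. Taking $s=g^\phi$ and $t=\id$ shows that
  $\phi$ is $(\KK,S)$-controlled. Since $C^\phi=C$,
  Proposition~\ref{prop:rigid} applies to all pairs $(\phi,v)$ with
  $v\in Y^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second case]
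  By Lemmas~\ref{lem:asyncthin} and~\ref{lem:shift}, we may replace $X$
  by a power so that $d\ge3$ and condition (b) of
  Theorem~\ref{thm:criterion} holds. Over the new alphabet $\phi$ and
  $\phi^{-1}$ are thinly rational, again by Lemma~\ref{lem:asyncthin}; so
  (a) holds.

  Let $S$ be given by Proposition~\ref{prop:control} for the set $\KK$,
  and let $Q$ be the finite set of values in
  Proposition~\ref{prop:rigid}. Let $F$ be a finite set of words. Choose
  $n$ so large that $e=\phi@v\0^n\1$ is $(\KK,S)$-controlled for every
  $v\in F$. The image of each such $e$ is open, so by
  Lemma~\ref{lem:rules}(3) we have $\theta_e(\1^j)C\subseteq C^e$ for all
  large $j$. Then
  \[\phi@v\0^n\1^{j+1}=e@\1^j\in Q\quad\text{for all }v\in F.\]
  This is condition (c), and so $\phi$ is rational.
\end{proof}

This proves the second part of Corollary~\ref{cor:towers}, and with it
Theorem~\ref{thm:RR}.

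\end{document}
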